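\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\begin{document}

\title{On the unnatural-parity states of the spin-one Duffin-Kemmer-Petiau equation with nonminimal vector interactions in (3+1) dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $(-1)^{j+1}$ parity states of the spin-one Duffin-Kemmer-Petiau (DKP) equation in a central nonminimal vector potential have so far been obtained only when the time component of the potential vanishes. We remove this restriction. The radial equations are written in terms of a Clifford algebra, and we find all the potentials for which the resulting system splits, in a constant basis, into two $2\times2$ systems. As an application, we treat the linear potential $A_0=m^2\lambda_0r$, $A_r=m^2\lambda_rr$ for every $j$ and all couplings. For $|\lambda_0|<|\lambda_r|$ the problem is equivalent to a self-adjoint two-channel oscillator. For $|\lambda_0|=|\lambda_r|\neq0$, where the other parity has no bound states, there is a hydrogen-like spectrum, which we give in closed form. For $|\lambda_0|>|\lambda_r|$ there are no bound states. The energies are real for all $0<|\lambda_0|\le|\lambda_r|$ if and only if $2-2\sqrt2\le\lambda_r\le2+2\sqrt2$.
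\end{abstract}

\section{Introduction}

The Duffin-Kemmer-Petiau (DKP) equation \cite{dkp} is a first-order wave equation for bosons of spin zero and spin one. Among the couplings that it admits \cite{coup} is the nonminimal vector interaction, which conserves the four-current and acts in the same way on particles and antiparticles. The linear nonminimal potential has been solved in one dimension \cite{jpa} and, for spin zero, in three dimensions \cite{pla}. In both cases bound states exist only when the space component is stronger than the time component. For spin one in three dimensions the states fall into two classes, with parities $(-1)^j$ and $(-1)^{j+1}$ \cite{ned}. Kulikov, Tutik and Yaroshenko \cite{kul} solved both classes for a linear potential with no time component. Castro and de Oliveira \cite{co} derived the radial equations for arbitrary central potentials $A_0(r)$ and $A_r(r)$ and reduced the $(-1)^j$ class to a Schr\"odinger-like equation. For the $(-1)^{j+1}$ class, called unnatural, they could not decouple the equations when $A_0\neq0$, and they reported that even $j=0$ gives no exact solutions. They therefore set $A_0=0$. The same restriction is made by Hamil, L\"utf\"uo\u{g}lu and Aounallah \cite{ham} and in the recent study of Baradaran, Nieto, de Oliveira and Zarrinkamar \cite{bar}. Coupled radial equations for massive vector fields have been separated in other settings, notably around black holes \cite{fkks}, but we know of no such result for this interaction.

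The purpose of this paper is to treat the $(-1)^{j+1}$ states with $A_0\neq0$. We show that, in suitable variables, the radial equations form a first-order system whose matrix has a scalar square. This gives a matrix Schr\"odinger-like equation for every central potential, and a classification of the potentials for which the system decouples in a constant basis. The linear potential of Ref.~\cite{co} is one of them, and we determine its bound states for all values of the couplings. In particular, we find that spin-one bosons can be bound even when the space component is not stronger than the time component.

\section{The DKP equation}

With $\hbar=c=1$, a free boson obeys $(i\beta^\mu\partial_\mu-m)\psi=0$, where
\begin{equation}
\beta^\mu\beta^\nu\beta^\lambda+\beta^\lambda\beta^\nu\beta^\mu=g^{\mu\nu}\beta^\lambda+g^{\lambda\nu}\beta^\mu ,\qquad g^{\mu\nu}=\mathrm{diag}(1,-1,-1,-1).
\end{equation}
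For spin one we use the ten-dimensional representation of Ref.~\cite{co}. A stationary spinor is $\psi=\varphi\,e^{-iEt}$ with $\varphi=(i\phi,\vec F,\vec G,\vec H)$, and for any vector $\vec n$
\begin{equation}
\beta^0\varphi=(0,\vec G,\vec F,0),\qquad
(\vec n\cdot\vec\beta)\,\varphi=(\vec n\cdot\vec G,\ \vec n\times\vec H,\ -i\phi\,\vec n,\ \vec n\times\vec F).
\end{equation}
We allow $E$ to be complex, so that its reality is not assumed in advance. By a bound state we mean a nonzero solution whose ten components are square integrable.

\section{Interactions in the DKP equation}

\subsection{Nonminimal vector couplings}

Let $P$ project onto the first four components of $\varphi$. The equation with a real nonminimal vector potential $A^\mu=(A_0,\vec A)$ is \cite{jpa,co}
\begin{equation}
\left(i\beta^\mu\partial_\mu-m-i[P,\beta^\mu]A_\mu\right)\psi=0 .
\end{equation}
From now on lengths are measured in units of $1/m$, and energies and potentials in units of $m$. We restore $m$ in the final formulas for the energy. With $p_\pm=E\pm iA_0$, the components satisfy
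\begin{equation}\label{field}
\begin{aligned}
i(\vec\nabla-\vec A)\times\vec F&=\vec H, &\qquad (\vec\nabla+\vec A)\cdot\vec G&=\phi,\\
i(\vec\nabla+\vec A)\times\vec H&=\vec F-p_-\vec G, & (\vec\nabla-\vec A)\phi&=\vec G-p_+\vec F .
\end{aligned}
\end{equation}

\subsection{Vectorial sector}

Let $A_0=A_0(r)$ and $\vec A=A_r(r)\hat r$ be continuously differentiable for $r>0$, and put
\begin{equation}
L=\sqrt{j(j+1)},\qquad J=j+\tfrac12,\qquad \kappa^2=p_+p_--1=E^2-1+A_0^2 .
\end{equation}
In terms of the vector harmonics of Appendix A, we write the scalar component as $\phi(r)Y/r$ and
\begin{equation}
\vec F=\frac1r\left(F_\parallel\vec Y_\parallel+F_\perp\vec Y_\perp+F_0\vec Y_0\right),
\end{equation}
and likewise for $\vec G$ and $\vec H$. A prime denotes $d/dr$.

\subsubsection{$(-1)^j$ parity states}

These states involve $F_0$, $G_0$, $H_\parallel$ and $H_\perp$, and exist for $j\ge1$. They are governed by the known equation \cite{co}
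\begin{equation}\label{nat}
F_0''+\left[\kappa^2-A_r'-A_r^2-\frac{L^2}{r^2}\right]F_0=0 .
\end{equation}

\subsubsection{$(-1)^{j+1}$ parity states}

For the other six radial functions, Eqs.~(\ref{field}) give four differential equations,
\begin{equation}\label{diff}
\begin{aligned}
F_\perp'-A_rF_\perp-\frac Lr F_\parallel&=-H_0, &\quad G_\parallel'+\Big(A_r+\frac1r\Big)G_\parallel-\frac LrG_\perp&=\phi,\\
H_0'+A_rH_0&=p_-G_\perp-F_\perp, & \phi'-\Big(A_r+\frac1r\Big)\phi&=G_\parallel-p_+F_\parallel,
\end{aligned}
\end{equation}
and two algebraic ones,
\begin{equation}\label{alg}
F_\parallel=p_-G_\parallel-\frac LrH_0,\qquad G_\perp=p_+F_\perp+\frac Lr\phi .
\end{equation}
These are the radial equations of Ref.~\cite{co} in a rotated basis.

For $j=0$ the functions $F_\perp$, $G_\perp$ and $H_0$ are absent. Then $F_\parallel=p_-G_\parallel$ and $\phi=G_\parallel'+(A_r+1/r)G_\parallel$, and the last of Eqs.~(\ref{diff}) becomes
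\begin{equation}\label{jzero}
G_\parallel''+\left[\kappa^2+A_r'-\frac{2A_r}{r}-A_r^2-\frac2{r^2}\right]G_\parallel=0 .
\end{equation}
Thus $G_\parallel$, unlike $\phi$, obeys a simple Schr\"odinger-like equation for any $A_0$.

Let now $j\ge1$. Eliminating everything in favor of $\phi$ and $H_0$, as in Ref.~\cite{co}, puts $\kappa^2(r)$ in the denominators. We eliminate only $F_\parallel$ and $G_\perp$, and define
\begin{equation}
u=\begin{pmatrix}rF_\perp\\-H_0\end{pmatrix},\qquad
w=\begin{pmatrix}rG_\parallel\\-\phi\end{pmatrix},\qquad
\Psi=\begin{pmatrix}u\\w\end{pmatrix},\qquad
D=r\frac{d}{dr}-\frac12 .
\end{equation}
Substitution of (\ref{alg}) in (\ref{diff}) gives $Du=Mu+Lp_-w$ and $Dw=-Mw+Lp_+u$, where
\begin{equation}
M=\begin{pmatrix}\frac12+rA_r& r^2+L^2\\[2pt]-\kappa^2&-\frac12-rA_r\end{pmatrix}.
\end{equation}
Let $\tau_1,\tau_2,\tau_3$ be Pauli matrices acting on the pair $(u,w)$. The six radial equations are then equivalent to
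\begin{equation}\label{first}
D\Psi=\Gamma\Psi,\qquad \Gamma=\tau_3\otimes M+LE\,\tau_1+LA_0\,\tau_2 .
\end{equation}
The three terms of $\Gamma$ anticommute and $M$ is traceless. Hence $\Gamma^2$ is a multiple of the unit matrix:
\begin{equation}\label{square}
\Gamma^2=\left(\tfrac12+rA_r\right)^2+L^2-\kappa^2r^2 .
\end{equation}
Applying $D$ to (\ref{first}) gives $D^2\Psi=(\Gamma^2+r\Gamma')\Psi$. Since $D^2=r^2d^2/dr^2+1/4$, we obtain
\begin{equation}\label{second}
-\Psi''+\left[\frac{L^2}{r^2}+\frac{A_r}{r}+A_r^2-A_0^2+\frac{\Gamma'}{r}\right]\Psi=(E^2-1)\Psi .
\end{equation}
The matrix $\Gamma'$ does not contain $E$. Therefore, for every central potential, the $(-1)^{j+1}$ states obey a matrix Schr\"odinger-like equation in which the energy enters only through the eigenvalue $E^2-1$. Equation (\ref{second}) has eight independent solutions while (\ref{first}) has four, so the first-order equation must still be imposed.

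When $A_0=0$, the second and fourth rows of (\ref{second}) read
\begin{equation}
\begin{aligned}
H_0''+\left[\kappa^2+A_r'-A_r^2-\frac{L^2}{r^2}\right]H_0&=0,\\
\phi''+\left[\kappa^2-A_r'-\frac{2A_r}{r}-A_r^2-\frac{L^2}{r^2}\right]\phi&=0 .
\end{aligned}
\end{equation}
The term $2A_r/r$ is printed as $A_r/r$ in Refs.~\cite{co,bar}. The factor 2 agrees with the linear case of Ref.~\cite{kul}. Moreover, for $\kappa\neq0$ the pair $(H_0,\phi)$ determines $\Psi$ through (\ref{first}). By counting dimensions, every pair of solutions then occurs, including those in which one function vanishes. The common-energy condition of Ref.~\cite{co} is therefore not needed.

\subsubsection{Decoupling of the $(-1)^{j+1}$ parity states}

We say that (\ref{first}) \emph{splits} if, in some basis independent of $r$, the matrix $\Gamma(r)$ is block diagonal with two $2\times2$ blocks. The basis may depend on $E$ and $j$. Each block is then a Dirac-like radial system. Consider the matrices
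\begin{equation}
X=\tau_3\otimes\begin{pmatrix}x_1&x_2\\-x_3&-x_1\end{pmatrix}+x_4\tau_1+x_5\tau_2,\qquad X^2=x_1^2-x_2x_3+x_4^2+x_5^2 .
\end{equation}
They form a five-dimensional complex space, on which $X\cdot X'=\frac12\{X,X'\}$ is a nondegenerate bilinear form. The coordinates of $\Gamma(r)$ are
\begin{equation}\label{coord}
\left(\tfrac12+rA_r,\ r^2+L^2,\ \kappa^2,\ LE,\ LA_0\right).
\end{equation}
Let $V$ be the span of all the $\Gamma(r)$ with $r>0$. Row rank equals column rank, so for $E\neq0$ the dimension of $V$ is the number of linearly independent functions among $1$, $r^2$, $rA_r$, $A_0$ and $A_0^2$.

Suppose first that $\dim V\ge4$. The form has rank at least 3 on $V$. Hence $V$ contains three anticommuting matrices of unit square, and a matrix $X\neq0$ that anticommutes with all three. If the system split, the blocks of those three would be anticommuting $2\times2$ matrices of unit square, whose product is a nonzero scalar. Each block of $X$ would anticommute with this scalar, giving $X=0$. So the system does not split.

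Suppose next that $V$ lies in a three-dimensional subspace on which the form is nondegenerate. Choose anticommuting $X_1$, $X_2$ of unit square in the orthogonal complement. Then $iX_1X_2$ is traceless, has unit square and commutes with every $\Gamma(r)$. Its two eigenspaces split the system.

It remains to see when this happens. If $A_0$ is constant, $V$ lies in the span of $(\frac12,L^2,\kappa^2,LE,LA_0)$, $(0,1,0,0,0)$ and $(1,0,0,0,0)$. Their Gram determinant is $-\kappa^4/4$. If $A_0$ is not constant, the functions $1$, $A_0$, $A_0^2$ are independent, and for $E\neq0$ the condition $\dim V\le3$ means that
\begin{equation}\label{cond}
r^2=a_0+a_1A_0+a_2A_0^2,\qquad rA_r=b_0+b_1A_0+b_2A_0^2
\end{equation}
with real constants. In this case $\Gamma=B_0+A_0B_1+A_0^2B_2$, where $k^2=E^2-1$ and
\[
B_0=(\tfrac12+b_0,L^2+a_0,k^2,LE,0),\quad B_1=(b_1,a_1,0,0,L),\quad B_2=(b_2,a_2,1,0,0).
\]
The Gram matrix has the entries
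\begin{align*}
B_0^2&=(\tfrac12+b_0)^2+L^2-a_0k^2, & B_1^2&=b_1^2+L^2,\\
B_0\cdot B_1&=(\tfrac12+b_0)b_1-\tfrac12a_1k^2, & B_1\cdot B_2&=b_1b_2-\tfrac12a_1,\\
B_0\cdot B_2&=(\tfrac12+b_0)b_2-\tfrac12(L^2+a_0+a_2k^2), & B_2^2&=b_2^2-a_2 .
\end{align*}
Its determinant has degree at most two in $k^2$, and the coefficient of $k^4$ is $-\frac14[(a_1b_2-a_2b_1)^2+L^2a_2^2]$. If this vanishes, then $a_2=0$, hence $a_1\neq0$ and $b_2=0$. The coefficient of $k^2$ is then $-L^2a_1^2/4\neq0$. Thus the determinant vanishes for at most two values of $E^2$.

Solving (\ref{cond}) with $a_2=0$ gives
\begin{equation}\label{fam1}
A_0=\alpha_0+\alpha_1r^2,\qquad A_r=\frac{c_1}{r}+c_2r+c_3r^3 .
\end{equation}
For $a_2\neq0$ we complete the square and require $A_0$ to be real for all $r>0$. This gives, with a constant $r_0\ge0$,
\begin{equation}\label{fam2}
A_0=\alpha_0+\alpha_1\sqrt{r^2+r_0^2},\qquad A_r=\frac{c_1+c_2\sqrt{r^2+r_0^2}}{r}+c_3r .
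\end{equation}
We have proved the following. \emph{Let $j\ge1$. If $A_0$ is constant, or if the potential has one of the forms (\ref{fam1}) and (\ref{fam2}), the system (\ref{first}) splits except for at most two values of $E^2$. For any other potential it splits at no $E\neq0$.}

\subsection{Nonminimal vector linear potential}

We now take $A_0=m^2\lambda_0r$ and $A_r=m^2\lambda_rr$, which belongs to the family (\ref{fam2}). We assume $\lambda_0\neq0$, since the case $\lambda_0=0$ is known \cite{kul}. In our units, define
\begin{equation}
\omega^2=\lambda_r^2-\lambda_0^2,\qquad Z=L\lambda_0,\qquad \varepsilon=E^2-1-\lambda_r .
\end{equation}

\subsubsection{$(-1)^j$ parity states and $j=0$ states}

Equations (\ref{nat}) and (\ref{jzero}) become radial oscillator equations with frequency $\omega$, eigenvalue $\varepsilon$, and orbital numbers $j$ and $1$ respectively. They have bound states only for $\omega^2>0$. Taking $\omega>0$ and $n=0,1,2,\ldots$, the first gives the levels of Ref.~\cite{co},
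\begin{equation}\label{Enat}
E^2=m^2\left[1+\lambda_r+(4n+2j+3)\omega\right].
\end{equation}
The second gives the $j=0$ levels of the other parity,
\begin{equation}\label{Ezero}
E^2=m^2\left[1+\lambda_r+(4n+5)\omega\right],\qquad G_\parallel\propto r^2e^{-\omega r^2/2}\mathcal L_n^{(3/2)}(\omega r^2),
\end{equation}
where $\mathcal L_n^{(\alpha)}$ is a Laguerre polynomial.

\subsubsection{$(-1)^{j+1}$ parity states with $j\ge1$}

Here $M=M_0+r^2M_2$, with
\begin{equation}
M_0=\begin{pmatrix}\frac12&L^2\\[2pt]1-E^2&-\frac12\end{pmatrix},\qquad
M_2=\begin{pmatrix}\lambda_r&1\\-\lambda_0^2&-\lambda_r\end{pmatrix},\qquad M_2^2=\omega^2 .
\end{equation}
Equations (\ref{second}) and (\ref{square}) become
\begin{equation}\label{lin}
-\Psi''+\left[\frac{L^2}{r^2}+\omega^2r^2+2\tau_3\otimes M_2+\frac Zr\tau_2\right]\Psi=\varepsilon\Psi,
\end{equation}
\begin{equation}
\Gamma^2=\gamma^2,\qquad \gamma^2=J^2-\varepsilon r^2+\omega^2r^4 .
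\end{equation}
The linear time component has produced a Coulomb term. We need two preliminary facts.

First, \emph{a nonzero solution of (\ref{first}) is a bound state if and only if $\Psi$ is square integrable on $(0,\infty)$.} At the origin, (\ref{lin}) has a regular singular point with exponents $j+1$ and $-j$. A square-integrable $\Psi$ is therefore $O(r^{j+1})$, with $\Psi'=O(r^j)$, and all six radial functions are square integrable near the origin. At large $r$ they are $O(|\Psi|)$, by (\ref{alg}). Conversely, (\ref{alg}) gives $rG_\parallel=(rF_\parallel+LH_0)/p_-$ and $rF_\perp=(rG_\perp-L\phi)/p_+$. Since $r/p_\pm$ is bounded at large $r$, a bound state has a square-integrable $\Psi$.

The second fact concerns large $r$, for $\omega\neq0$. Let $X(r)$ be a matrix polynomial with $X^2=\gamma^2$ and $X=\omega r^2\Sigma+O(r)$, so that $\Sigma^2=1$. Choose the root $\gamma=\omega r^2-\varepsilon/2\omega+O(r^{-2})$ and put $U=\frac12(1+X\Sigma/\gamma)$. Then $XU=\gamma U\Sigma$. Also $U$ is analytic in $1/r$ near infinity and tends to 1, so $U'=O(r^{-2})$. The substitution $f=r^{1/2}Uz$ thus turns $Df=Xf$ into
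\begin{equation}\label{asym}
z'=\left[\left(\omega r-\frac{\varepsilon}{2\omega r}\right)\Sigma+O(r^{-2})\right]z .
\end{equation}

\subsubsection{The case $|\lambda_0|<|\lambda_r|$}

Take $\omega>0$. The vectors $e_\pm=(1,\pm\omega-\lambda_r)^T$ satisfy $M_2e_\pm=\pm\omega e_\pm$. In this basis $M_0$ has the form
\begin{equation}
M_0=\begin{pmatrix}\mu&s\\t&-\mu\end{pmatrix},\qquad
\mu=\frac{\mathrm{tr}(M_0M_2)}{2\omega}=-\frac{\varepsilon+Z^2}{2\omega},
\end{equation}
and its determinant gives $\mu^2+st=\frac14-L^2(E^2-1)$. Write
\begin{equation}\label{decomp}
\Psi=\chi\otimes e_++(\tau_2\eta)\otimes e_-,
\end{equation}
where $\chi$ and $\eta$ are two-component functions on which the $\tau_i$ act. Define
\begin{equation}
T=(\mu+\omega r^2)\tau_3+Zr\tau_2,\qquad S=i\tau_1(D-T).
\end{equation}
The coefficient of $e_+$ in (\ref{first}) is $(D-T)\chi=\tau_1(LE\chi-is\eta)$. The coefficient of $e_-$, multiplied by $\tau_2$, is $(D-T)\eta=\tau_1(it\chi-LE\eta)$. Hence (\ref{first}) is equivalent to
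\begin{equation}\label{SR}
\begin{pmatrix}S\chi\\S\eta\end{pmatrix}=R\begin{pmatrix}\chi\\\eta\end{pmatrix},\qquad
R=\begin{pmatrix}iLE&s\\-t&-iLE\end{pmatrix}.
\end{equation}
The matrix $R$ is constant and traceless, and
\begin{equation}
R^2=-L^2E^2-st=\nu^2,\qquad \nu^2\equiv\mu^2-J^2 .
\end{equation}
Since $\tau_1$ anticommutes with $T$, we have $S^2=-(D+T)(D-T)=-D^2+T^2+rT'$. Using $2\mu\omega+Z^2=-\varepsilon$, this is
\begin{equation}\label{key}
S^2-\nu^2=r^2(\mathcal H_j-\varepsilon),
\end{equation}
where
\begin{equation}\label{H}
\mathcal H_j=-\frac{d^2}{dr^2}+\frac{j(j+1)}{r^2}+\omega^2r^2+2\omega\tau_3+\frac Zr\tau_2 .
\end{equation}

The first three terms of $\mathcal H_j$ are a radial oscillator. For $j\ge1$ it is essentially self-adjoint on $C_0^\infty(0,\infty)$ and has compact resolvent. The last two terms are symmetric and have relative bound zero. By the Kato--Rellich theorem \cite{rs}, $\mathcal H_j$ has the same two properties. Its spectrum is therefore real and discrete, and every nonzero square-integrable solution of $\mathcal H_j\chi=\varepsilon\chi$ is an eigenfunction. Such a solution is $O(r^{j+1})$ at the origin. At large $r$ it obeys $(|\chi|^2)''\ge|\chi|^2$, so it decays at least exponentially, and by the equation so does $\chi'$.

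If $\Psi$ is a bound state, (\ref{SR}) and (\ref{key}) show that $\chi$ and $\eta$ lie in $\mathcal K=\ker(\mathcal H_j-\varepsilon)$. Thus $\varepsilon$ is an eigenvalue of $\mathcal H_j$.

For the converse, let $\varepsilon$ be an eigenvalue. The operator $S$ commutes with $S^2-\nu^2$ and preserves the behavior at both ends. It therefore maps $\mathcal K$ into itself, and $S^2=\nu^2$ there. We claim that $\nu^2>0$. As $\mu$ is real, $S$ is symmetric with respect to the measure $dr/r^2$. The boundary terms vanish, so for $0\neq\chi\in\mathcal K$
\begin{equation}
\int_0^\infty|S\chi|^2\,\frac{dr}{r^2}=\nu^2\int_0^\infty|\chi|^2\,\frac{dr}{r^2}.
\end{equation}
Hence $\nu^2\ge0$. If $\nu=0$, then $D\chi=T\chi$, which implies $(\chi^\dagger\tau_2\chi/r)'=2Z|\chi|^2/r$. The left side integrates to zero and the right side does not, because $Z\neq0$. This proves the claim.

Take $\nu>0$ and $\sigma=\pm1$. Then $\mathcal K=\mathcal K_+\oplus\mathcal K_-$, where $S=\sigma\nu$ on $\mathcal K_\sigma$. Also $R$ has two independent eigenvectors $(\rho_1^\sigma,\rho_2^\sigma)^T$ with eigenvalues $\sigma\nu$. By (\ref{SR}), the bound states are exactly the nonzero functions
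\begin{equation}\label{states}
\Psi=\sum_{\sigma=\pm1}\left[\rho_1^\sigma\,\chi_\sigma\otimes e_++\rho_2^\sigma\,(\tau_2\chi_\sigma)\otimes e_-\right],\qquad \chi_\sigma\in\mathcal K_\sigma .
\end{equation}
We conclude that \emph{for $0<|\lambda_0|<|\lambda_r|$ and $j\ge1$, the $(-1)^{j+1}$ levels are exactly}
\begin{equation}\label{Esub}
E^2=m^2(1+\lambda_r+\varepsilon),\qquad \varepsilon\in\mathrm{spec}\,\mathcal H_j ,
\end{equation}
\emph{and the number of independent radial states of energy $E$ is the multiplicity of $\varepsilon$.} As a check, setting $Z=0$ in (\ref{H}) gives $\varepsilon=(4n+2j+3\pm2)\omega$, which is the spectrum of Ref.~\cite{kul}.

The equations $S\chi_\sigma=\sigma\nu\chi_\sigma$, that is $D\chi_\sigma=(T-i\sigma\nu\tau_1)\chi_\sigma$, are the two decoupled systems. With $\chi_\sigma=r^{1/2}(y_1,iy_2)^T$ they read
\begin{equation}\label{dirac}
\begin{aligned}
y_1'-\Big(\frac\mu r+\omega r\Big)y_1&=\Big(Z+\frac{\sigma\nu}{r}\Big)y_2,\\
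y_2'+\Big(\frac\mu r+\omega r\Big)y_2&=\Big(Z-\frac{\sigma\nu}{r}\Big)y_1 .
\end{aligned}
\end{equation}
They have the form of the radial Dirac equation for a planar electron in Coulomb and uniform magnetic fields \cite{ho}. Their exponents at the origin are $\pm J$. Each therefore has one regular solution, and every $\varepsilon$ in (\ref{Esub}) has multiplicity at most two. The regular solution is
\begin{equation}\label{series}
\chi_\sigma=r^{j+1}e^{-\omega r^2/2}\sum_{n\ge0}v_nr^n,\qquad v_0=\begin{pmatrix}-i\sigma\nu\\J-\mu\end{pmatrix}.
\end{equation}
The series converges for all $r$. With $v_{-1}=0$, the equation $\mathcal H_j\chi_\sigma=\varepsilon\chi_\sigma$ gives
\begin{equation}\label{rec}
n(n+2j+1)v_n=Z\tau_2v_{n-1}+\left[(2n+2j-1)\omega+2\omega\tau_3-\varepsilon\right]v_{n-2}.
\end{equation}
The matrix $X=T-i\sigma\nu\tau_1$ satisfies $X^2=\gamma^2$, so (\ref{asym}) applies with $\Sigma=\tau_3$. The remainder in (\ref{asym}) is integrable, and the diagonal entries have fixed signs at large $r$. By Levinson's theorem \cite{lev}, there are then two solutions $z$ asymptotic to $(r^{-\varepsilon/2\omega}e^{\omega r^2/2})^{\pm1}$ times the two unit vectors. If $v_n^{(1)}$ is the upper entry of $v_n$, the coefficient of the growing solution is
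\begin{equation}\label{quant}
\Delta_\sigma(\varepsilon)=\lim_{r\to\infty}r^{J+\varepsilon/2\omega}\,e^{-\omega r^2}\sum_{n\ge0}v_n^{(1)}r^n .
\end{equation}
The values of $\varepsilon$ in (\ref{Esub}) are thus the real zeros of $\Delta_+$ and $\Delta_-$ with $\mu^2>J^2$.

For special couplings some levels are elementary. We find them by truncating the series, as is done for related Coulomb-oscillator problems \cite{taut,ho}. Fix an integer $N\ge1$ and put $\varepsilon=(2N+2j+5)\omega$. Consider the solution of (\ref{rec}) of the form $v_n=q_n\tau_2^{N-n}(1,0)^T$, with $q_0=1$. Then
\begin{equation}
n(n+2j+1)q_n=Zq_{n-1}-2\omega\left[N-n+3-(-1)^{N-n}\right]q_{n-2}.
\end{equation}
The bracket is positive for $2\le n\le N+1$ and vanishes for $n=N+2$. So the series terminates when $q_{N+1}=0$. By the positivity, $q_{N+1}$ is proportional to the characteristic polynomial, in $Z/\sqrt\omega$, of a Jacobi matrix with zero diagonal. It has $N+1$ simple real zeros, placed symmetrically about the origin. Hence, for each $j\ge1$ and $N\ge1$, there are $\lfloor(N+1)/2\rfloor$ positive values of $Z^2/\omega$ at which
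\begin{equation}\label{qes}
E^2=m^2\left[1+\lambda_r+(2N+2j+5)\omega\right]
\end{equation}
is an exact level. For $N=1$ the condition is $Z^2=12(j+1)\omega$, and for $N=2$ it is $Z^2=(32j+44)\omega$. The leading vector of this solution has one zero entry, whereas both entries of $v_0$ in (\ref{series}) are nonzero. The solution therefore has nonzero parts in both $\mathcal K_+$ and $\mathcal K_-$, and the level (\ref{qes}) has multiplicity two. This pattern of two spectral functions with common zeros at elementary levels is familiar from the quantum Rabi model \cite{rabi}.

\subsubsection{The case $|\lambda_0|=|\lambda_r|$}

Now $\omega=0$ and $M_2$ is nilpotent. The vectors $f_1=(1,-\lambda_r)^T$ and $f_2=(0,1)^T$ satisfy $M_2f_1=0$ and $M_2f_2=f_1$. Write $\Psi=\chi\otimes f_1+\xi\otimes f_2$, that is,
\begin{equation}\label{chixi}
\chi=\begin{pmatrix}rF_\perp\\rG_\parallel\end{pmatrix},\qquad
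\xi=\begin{pmatrix}\lambda_rrF_\perp-H_0\\\lambda_rrG_\parallel-\phi\end{pmatrix}.
\end{equation}
With $\delta=\frac12-\lambda_rL^2$, we have $M_0f_1=\delta f_1-(\varepsilon+Z^2)f_2$ and $M_0f_2=L^2f_1-\delta f_2$. Equation (\ref{first}) becomes
\begin{align}
D\chi&=(\delta\tau_3+LE\tau_1+Zr\tau_2)\chi+(r^2+L^2)\tau_3\xi,\\
D\xi&=(-\delta\tau_3+LE\tau_1+Zr\tau_2)\xi-(\varepsilon+Z^2)\tau_3\chi .\label{crit}
\end{align}
The coefficient of $f_2$ in (\ref{lin}) is
\begin{equation}\label{coul}
-\xi''+\left[\frac{j(j+1)}{r^2}+\frac Zr\tau_2\right]\xi=\varepsilon\xi .
\end{equation}
If $\xi=0$, the coefficient of $f_1$ shows that $\chi$ obeys this same equation. A bound state therefore always provides a nonzero square-integrable solution of (\ref{coul}).

Diagonalizing $\tau_2$ separates (\ref{coul}) into a repulsive and an attractive Coulomb problem. Its square-integrable solutions are
\begin{equation}\label{xi}
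\xi=r^{j+1}e^{-k_nr}\mathcal L_n^{(2j+1)}(2k_nr)\,v,\qquad \varepsilon=-k_n^2,\qquad k_n=\frac{|Z|}{2(n+j+1)},
\end{equation}
where $n=0,1,2,\ldots$ and $\tau_2v=-\mathrm{sgn}(Z)\,v$. For these values $\varepsilon+Z^2>0$, and (\ref{crit}) gives
\begin{equation}\label{chi}
\chi=-\frac{\tau_3\left(D+\delta\tau_3-LE\tau_1-Zr\tau_2\right)\xi}{Z^2-k_n^2}.
\end{equation}
The map $\Psi\mapsto\xi$ is thus injective from the four-dimensional solution space of (\ref{first}) to the four-dimensional solution space of (\ref{coul}). It is therefore bijective, and each function (\ref{xi}) comes from exactly one solution of the DKP equation. By (\ref{chi}), that solution is square integrable. Its six radial functions follow from (\ref{chixi}) and (\ref{alg}).

Therefore, \emph{for $|\lambda_0|=|\lambda_r|\neq0$ the bound-state energies are exactly}
\begin{equation}\label{balmer}
E^2=m^2\left[1+\lambda_r-\frac{\lambda_r^2\,j(j+1)}{4(n+j+1)^2}\right],\qquad j\ge1,\quad n=0,1,2,\ldots,
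\end{equation}
\emph{with one radial state, of parity $(-1)^{j+1}$, for each $j$ and each such $E$.} At this coupling the oscillator term has disappeared, and there are no bound states with parity $(-1)^j$ or with $j=0$. The binding comes entirely from the term that couples $u$ to $w$.

\subsubsection{The case $|\lambda_0|>|\lambda_r|$}

Put $\omega=i\Omega$ with $\Omega>0$, and use the norm in which $e_+$ and $e_-$ are orthonormal. Then $\Sigma=\tau_3\otimes M_2/\omega$ is Hermitian, with eigenvalues $\pm1$. Suppose that $\Psi$ is a bound state.

Apply (\ref{asym}) with $X=\Gamma$. The term $\omega r\Sigma$ is anti-Hermitian and does not change $|z|$, so
\[
\frac{d}{dr}\ln|z|\ge-\frac{|\mathrm{Im}\,\varepsilon|}{2\Omega r}-O(r^{-2}).
\]
Hence $|\Psi|^2\ge Cr^{1-|\mathrm{Im}\,\varepsilon|/\Omega}$ at large $r$, with $C>0$. Square integrability requires $|\mathrm{Im}\,\varepsilon|>2\Omega$.

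On the other hand, multiply (\ref{lin}) by $\Psi^\dagger$, integrate over $(0,b)$ and take the imaginary part:
\begin{equation}
\mathrm{Im}\,\varepsilon\int_0^b|\Psi|^2dr=2\Omega\int_0^b\Psi^\dagger\Sigma\Psi\,dr-\mathrm{Im}\,(\Psi^\dagger\Psi')(b).
\end{equation}
By (\ref{first}), the last term is $O(b|\Psi(b)|^2)$. It tends to zero along some sequence $b\to\infty$, because $\Psi$ is square integrable. Thus $|\mathrm{Im}\,\varepsilon|\le2\Omega$, a contradiction. Therefore, \emph{for $|\lambda_0|>|\lambda_r|$ there are no bound states, at real or complex energy.}

\subsubsection{Reality of the energies}

We have shown that $E^2$ is real for every bound state. Its sign decides whether the state is stationary or belongs to a pair that grows and decays exponentially in time. For $\omega\ge0$,
\[
\omega^2r^2+2\omega\tau_3=\Big(\omega r+\frac{\tau_3}{r}\Big)^2-\frac1{r^2}\ge-\frac1{r^2}.
\]
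Define $l>0$ by $l(l+1)=L^2-1$, so that $(l+1)^2=L^2+l$. The lowest Coulomb level with orbital number $l$ then gives
\begin{equation}
\mathcal H_j\ge-\frac{d^2}{dr^2}+\frac{l(l+1)}{r^2}-\frac{|Z|}{r}\ge-\frac{Z^2}{4(l+1)^2}>-\frac{\lambda_0^2}{4}.
\end{equation}
Together with (\ref{Enat}) and (\ref{Ezero}), this shows that every bound state of either parity satisfies
\begin{equation}\label{bound}
E^2>m^2\left(1+\lambda_r-\frac{\lambda_0^2}{4}\right).
\end{equation}
The bound is sharp, since the levels (\ref{balmer}) with $n=0$ approach it as $j\to\infty$. Now $1+\lambda_r-\lambda_r^2/4\ge0$ exactly when
\begin{equation}\label{window}
2-2\sqrt2\le\lambda_r\le2+2\sqrt2 .
\end{equation}
Consequently, \emph{for a given $\lambda_r\neq0$, all bound-state energies are real for every $\lambda_0$ with $0<|\lambda_0|\le|\lambda_r|$ if and only if (\ref{window}) holds.}

Outside this interval, imaginary energies also occur in the confining regime. Use the function (\ref{xi}) with $n=0$ as a trial function for $\mathcal H_j$. The mean value of $\tau_3$ vanishes, and we get
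\begin{equation}
\min\mathrm{spec}\,\mathcal H_j\le-k_0^2+\frac{(j+2)(2j+3)}{2k_0^2}\,\omega^2 .
\end{equation}
Choose $j$ so that (\ref{balmer}) is negative at $n=0$. Then (\ref{Esub}) contains a negative $E^2$ for all $|\lambda_0|$ sufficiently close to $|\lambda_r|$ from below. For $\lambda_r>2+2\sqrt2$, this instability cannot be seen in the levels (\ref{Enat}) and (\ref{Ezero}), which remain real.

\section{Final remarks}

We have treated the $(-1)^{j+1}$ parity states of the spin-one DKP equation without discarding the time component of the nonminimal vector potential. The main tool is the form (\ref{first}) of the radial equations. It gives the Schr\"odinger-like equation (\ref{second}) for every central potential, and it identifies (\ref{fam1}) and (\ref{fam2}) as the only potentials with nonconstant $A_0$ that decouple in a constant basis. The classification does not exclude decouplings by transformations that depend on $r$.

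For the linear potential, the bound-state problem left open in Ref.~\cite{co} is settled for all $j$ and all couplings. The spectrum is elementary for $j=0$, for $|\lambda_0|=|\lambda_r|$, and for the special levels (\ref{qes}). The remaining levels are given exactly by the self-adjoint operator (\ref{H}), or by the zeros of (\ref{quant}), and we do not claim an elementary formula for them. Two features are missed if one keeps only the $(-1)^j$ states: the bound states at $|\lambda_0|=|\lambda_r|$, and the instability for $\lambda_r>2+2\sqrt2$. The other members of the two families, which include a quadratic $A_0$ and a linear plus inversely linear $A_r$, can now be studied through $2\times2$ systems.

\bigskip\bigskip
\noindent\textbf{Appendix A: The vector spherical harmonics}
\bigskip

\noindent Let $Y=Y_j^{m_j}$. For $j\ge1$ we use the orthonormal fields
\[
\vec Y_\parallel=\hat rY,\qquad \vec Y_\perp=\frac rL\vec\nabla Y,\qquad \vec Y_0=-i\,\hat r\times\vec Y_\perp ,
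\]
and for $j=0$ only the first is present. They are related to the harmonics of Refs.~\cite{hill,co} by
\[
\vec Y_\parallel=-\alpha_j\vec Y_{j\,j+1\,m_j}+\zeta_j\vec Y_{j\,j-1\,m_j},\qquad
\vec Y_\perp=\zeta_j\vec Y_{j\,j+1\,m_j}+\alpha_j\vec Y_{j\,j-1\,m_j},
\]
and $\vec Y_0=\vec Y_{j\,j\,m_j}$, where $\alpha_j=\sqrt{(j+1)/(2j+1)}$ and $\zeta_j=\sqrt{j/(2j+1)}$. Equations (\ref{nat}), (\ref{diff}) and (\ref{alg}) follow from $\hat r\times\vec Y_\perp=i\vec Y_0$, $\hat r\times\vec Y_0=i\vec Y_\perp$ and, for any $f(r)$,
\begin{align*}
r\,\vec\nabla(fY/r)&=\Big(f'-\frac fr\Big)\vec Y_\parallel+\frac{Lf}{r}\vec Y_\perp,\\
r\,\vec\nabla\cdot(f\vec Y_\parallel/r)&=\Big(f'+\frac fr\Big)Y, & r\,\vec\nabla\times(f\vec Y_\parallel/r)&=-\frac{iLf}{r}\vec Y_0,\\
r\,\vec\nabla\cdot(f\vec Y_\perp/r)&=-\frac{Lf}{r}Y, & r\,\vec\nabla\times(f\vec Y_\perp/r)&=if'\vec Y_0,\\
r\,\vec\nabla\cdot(f\vec Y_0/r)&=0, & r\,\vec\nabla\times(f\vec Y_0/r)&=if'\vec Y_\perp+\frac{iLf}{r}\vec Y_\parallel .
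\end{align*}

\end{document}
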